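\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,parskip}
\usepackage[margin=2cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Tight}{\overline{\mathit{Tight}}}
\newcommand{\Oblique}{\overline{\mathit{Oblique}}}
\newcommand{\Free}{\overline{\mathit{Free}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Varieties of tight, oblique and free tensors]{Dimensions and Irreducible Components of the Varieties of Tight, Oblique and Free Tensors}
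\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Tight tensor, free tensor, partial Latin square, moment map}
\subjclass[2020]{15A69; 14L30, 05B15}

\begin{document}

\begin{abstract}
Conner, Gesmundo, Landsberg, Ventura and Wang computed the dimensions of the varieties of tight, oblique and free tensors in $\C^m\ot\C^m\ot\C^m$. For $m\ge5$ we determine every irreducible component of the variety of free tensors, together with its dimension. The components correspond to isotopy classes of maximal partial Latin squares, with an explicit list of exceptions. We show that the tight and oblique varieties share their unique largest component, although they have $m^{(3+o(1))m}$ and $2^{\Theta(m^2)}$ components respectively. We also extend the three dimension formulas to every order and to a wide range of formats.
\end{abstract}

\maketitle

\section{Introduction}

Tight tensors are the subject of Strassen's asymptotic rank conjecture \cite{Str}. The larger classes of oblique and free tensors occur in his theory of asymptotic spectra and in the study of moment polytopes. To compare these classes, Conner, Gesmundo, Landsberg, Ventura and Wang studied their closures in $\C^m\ot\C^m\ot\C^m$. Their main theorem \cite[Thm.~1.8]{CGLVW} gives
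\begin{equation}\label{old}
\dim\Tight_m=\dim\Oblique_m=3m^2-3m+\lceil\tfrac34m^2\rceil,\qquad \dim\Free_m=4m^2-3m .
\end{equation}
Here one needs $m\ge3$, since for $m=2$ these numbers exceed $8$.

The three varieties are in general reducible, and \eqref{old} measures only their largest components. In this paper we strengthen \eqref{old} in two ways. We pass from the largest dimension to the decomposition into components, which we obtain in full for free tensors when $m\geq 5$. We also pass from cubic tensors of order three to rectangular tensors of any order.

\subsection{Definitions and Notation}
Let $d\ge3$, let $2\le n_1\le\dots\le n_d$, and let $V=\C^{n_1}\ot\cdots\ot\C^{n_d}$, with the action of $G=\prod GL_{n_i}$. Put
\[
r_i=n_i-1,\qquad \sigma=r_1+\dots+r_{d-1},\qquad R=\sigma+r_d,\qquad N=n_1\cdots n_{d-1},\qquad \delta=\sum_i n_i(n_i-1).
\]
Let $W$ be the largest coefficient of $\prod_i(1+q+\dots+q^{r_i})$.

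We index the standard bases by sets $I_1,\dots,I_d$, regarded as disjoint, whose elements we call \emph{vertices}. A \emph{support} is a subset $S\subseteq I_1\times\dots\times I_d$, and its elements are \emph{entries}. We view $S$ as a hypergraph, so that it has vertex degrees and connected components. It is \emph{concise} if all degrees are positive. Two supports are \emph{isotopic} if they differ by permutations of the sets $I_i$.

\begin{definition}
A support $S$ is
\begin{itemize}
\item \emph{tight} if $\sum_i\tau_i(s_i)=0$ for all $s\in S$, for some injections $\tau_i:I_i\to\Z$;
\item \emph{oblique} if it is an antichain for the product of some total orders on the $I_i$;
\item \emph{free} if no two of its entries differ in exactly one coordinate.
\end{itemize}
\end{definition}

Each condition implies the next. Let $E_S\subseteq V$ be the span of the basis tensors indexed by $S$, and let $X_S=\overline{G\cdot E_S}$. This irreducible variety depends only on the isotopy class of $S$. Define $\Tight$, $\Oblique$ and $\Free$ as the unions of the $X_S$ over the concise supports of the respective class. A tensor with concise free support is concise, so these are the closures considered in \cite{CGLVW}. A subscript $m$ indicates the format $m\times m\times m$.

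Every irreducible component has the form $X_S$ with $S$ maximal under inclusion in its class. The difficulty is to find the dimensions of these $X_S$ and the inclusions among them.

\subsection{Components and dimensions}
A free support in format $m\times m\times m$ is the same thing as a partial Latin square of order $m$. It is a Latin square if it has $m^2$ entries. Let $\cK\subset(\Z/5)^3$ consist of the $15$ permutations of the triples $(x,x,x+1)$. Call a maximal partial Latin square \emph{exceptional} if it is isotopic to $\cK$, or if it is the direct sum of Latin squares of orders $2$ and $m-2$.

\begin{theorem}\label{thm:free}
Let $m\ge5$. The map $S\mapsto X_S$ is a bijection from the isotopy classes of non-exceptional maximal partial Latin squares of order $m$ onto the irreducible components of $\Free_m$. For each such $S$,
\[
\dim X_S=3m^2-3m+|S|.
\]
\end{theorem}

Thus the components of dimension $4m^2-3m$ correspond to the isotopy classes of Latin squares. A maximal partial Latin square has at least $m^2/2$ entries \cite{HR}. Hence for $m\ge6$ the smallest components have dimension $3m^2-3m+\lceil m^2/2\rceil$, attained by a direct sum of two Latin squares of nearly equal orders.

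The closest earlier result is due to Ribot \cite{Rib}, who studies real tensors with free support in \emph{orthonormal} bases. He computes the dimension of that variety in every format and identifies its components with the isotopy classes of all maximal free supports. There the bases can be read from the singular vectors of the flattenings. This is not possible for arbitrary bases, and limits of bases must be considered as well. The exceptions in Theorem \ref{thm:free} show that the answer changes.

\begin{theorem}\label{thm:dim}
Assume that
\begin{equation}\label{range}
r_d\le n_1\cdots n_{d-3}\,(1+r_{d-2}r_{d-1}),
\end{equation}
and that the format is not one of
\begin{equation}\label{exc}
2\times n\times n,\qquad 2\times n\times(n+1),\qquad 3\times3\times4,\qquad 2\times2\times2\times3 .
\end{equation}
Then
\begin{enumerate}[(i)]
\item $\dim\Tight=\dim\Oblique=\delta+W$;
\item $\dim\Free=\delta+N$;
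\item if $r_d\le\sigma$, then $\Tight$ and $\Oblique$ each have exactly one component of maximal dimension, and it is the same for both.
\end{enumerate}
In each of the formats \eqref{exc}, $\dim\Oblique<\delta+W$.
\end{theorem}

Condition \eqref{range} holds whenever $r_d\le\sigma$, in particular for every $(\C^n)^{\ot d}$. For a format $a\times b\times c$ it reads $c\le ab-a-b+3$. Concise tensors exist only for $c\le ab$, and (ii) fails for $c>ab-b/2$ (Remark \ref{rmk:range}). In the boundary format $r_d=\sigma$, the component in (iii) is the closure of the diagonalizable tensors, whose stabilizers were studied in \cite{AO,Dio}.

Part (iii) explains the equality of dimensions in \eqref{old}. The next result shows that the three varieties are nevertheless far apart. Write $\nu(X)$ for the number of irreducible components of $X$.

\begin{theorem}\label{thm:count}
As $m\to\infty$,
\begin{enumerate}[(i)]
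\item $\nu(\Tight_m)=m^{(3+o(1))m}$;
\item $2^{(1/4-o(1))m^2}\le\nu(\Oblique_m)\le4^{m^2}$;
\item $\nu(\Free_m)=m^{(1+o(1))m^2}$.
\end{enumerate}
\end{theorem}

In particular, almost no component of $\Oblique_m$ lies in $\Tight_m$. For $m\le3$ the variety $\Free_m$ is the ambient space. The following cases are not settled here.

\begin{problem}
List all components of $\Tight_m$, of $\Oblique_m$ and of $\Free_4$. Find the three dimensions when \eqref{range} fails.
\end{problem}

Theorem \ref{thm:dim} is proved in Section \ref{sec:dim}. Section \ref{sec:rigid} contains our main tool, a criterion in terms of vertex degrees which guarantees that an inclusion $X_S\subseteq X_{S'}$ comes from an inclusion of supports. Theorems \ref{thm:free} and \ref{thm:count} are proved in Sections \ref{sec:free} and \ref{sec:count}.

\section{Tight, oblique and free tensors of arbitrary order}\label{sec:dim}

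As in \cite[\S2]{CGLVW}, we reduce the dimension count to the computation of an annihilator.

\subsection{The expected dimension}
Write $\fg=\fh\oplus\fn$ for the Lie algebra of $G$, where $\fh$ consists of the tuples of diagonal matrices and $\fn$ of the tuples of matrices with zero diagonal. Then $\dim\fn=\delta$. Give $V$ its standard Hermitian product. A matrix unit in $\fn$ changes exactly one coordinate of an entry, so for free $S$
\begin{equation}\label{orth}
\fh E_S\subseteq E_S,\qquad \fn E_S\perp E_S .
\end{equation}
Call a free support $S$ \emph{nondefective} if $Y\mapsto YT$ is injective on $\fn$ for some, hence for general, $T\in E_S$. A free support which contains a nondefective one is nondefective.

\begin{lemma}\label{lem:exp}
If $S$ is free, then $\dim X_S\le\delta+|S|$, with equality if and only if $S$ is nondefective.
\end{lemma}
\begin{proof}
By \eqref{orth}, the differential of $G\times E_S\to V$ at $(1,T)$ has image $E_S\oplus\fn T$. Its rank for general $T$ is $\dim X_S$.
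\end{proof}

Suppose the vertices are labeled by integers and $S=\{x:\sum x_i=h\}$. Every $T\in E_S$ is an eigenvector of the element of $\fh$ given by the labels. Hence the annihilator of $T$ in $\fn$ is spanned by homogeneous elements. These have the form $Y_ie_{y+\rho}=u_i(y)e_y$ for an integer $\rho\ne0$, where we set $u_i(y)=0$ if $y+\rho\notin I_i$. With $\eps_i$ the unit vectors of $\Z^d$, the condition $YT=0$ reads
\begin{equation}\label{ann}
\sum_i u_i(y_i)\,T(y+\rho\eps_i)=0\qquad\text{for all $y\in I_1\times\dots\times I_d$ with }\textstyle\sum y_i=h-\rho .
\end{equation}
Negating all labels changes the sign of $\rho$.

\subsection{Formats with $r_d<\sigma$}
Intervals below consist of integers. Let $\Lambda_k$ be the layer $\{y\in\prod[0,r_i]:\sum y_i=k\}$. The \emph{middle layers} are those with $k=\lfloor R/2\rfloor$ or $k=\lceil R/2\rceil$. They are tight, have $W$ entries, and are exchanged by the reflection $y_i\mapsto r_i-y_i$. They are concise if $r_d\le\sigma$.

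\begin{lemma}\label{lem:affine}
Let $0\le k\le\sigma$, and suppose $\sum u_i(y_i)$ is constant on $\Lambda_k$. Then there are constants $c_i,\lambda$ such that $u_i(y)=c_i+\lambda y$ for all $i$ and $0\le y\le\min(r_i,k)$.
\end{lemma}
\begin{proof}
Assume $k\geq1$, and put $\Delta_i(t)=u_i(t+1)-u_i(t)$ for $0\le t<\min(r_i,k)$. Let $i\ne j$. Comparing $p+\eps_i$ and $p+\eps_j$ for $p\in\Lambda_{k-1}$ gives $\Delta_i(t)=\Delta_j(t')$ whenever
\[
k-1-(R-r_i-r_j)\le t+t'\le k-1 .
\]
We have $R-r_i-r_j\ge1$ and $k\le R-r_i$. So for consecutive values $t,t+1$, the choice $t'=\min(r_j-1,k-2-t)$ works for both. Thus each $\Delta_i$ is constant. The pair $(t,t')=(0,\min(r_j,k)-1)$ shows that the constants agree.
\end{proof}

\begin{proposition}\label{prop:below}
If $r_d<\sigma$ and the format is not in \eqref{exc}, the middle layers are nondefective.
\end{proposition}
\begin{proof}
By reflection, it suffices to treat $1\le\rho\le r_d$ for both middle layers $\Lambda_h$. We have $r_d\le h$, with equality only if $r_d=\sigma-1$. Also $r_{d-1}<h$, since $2\times n\times n$ is excluded. Put $k=h-\rho$ and $k_i=\min(r_i,k)$. The unknowns $u_i(y)$ have $y\le r_i-\rho\le k_i$.

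First let all coefficients of $T$ on $\Lambda_h$ be $1$. Lemma \ref{lem:affine} applies to a solution of \eqref{ann}. If $r_i<h$, then $k_i>r_i-\rho$, so $u_i(k_i)=0$ and $u_i(y)=\lambda(y-k_i)$ on $[0,k_i]$. If $k=0$ or $\lambda=0$, then $u_1,\dots,u_{d-1}$ vanish, and so does $u_d$. Assume $k\ge1$. There are three cases.

\textbf{Case $r_d<h$.} Equation \eqref{ann} gives $\lambda(k-\sum k_i)=0$. Since $\sum k_i>k$, we get $\lambda=0$.

\textbf{Case $r_d=h$ and $\rho\ge2$.} The inequality $r_1\ge h-1=\sigma-2$ holds only in formats listed in \eqref{exc}. So $r_1\le h-2$, which gives $k_1-1>r_1-\rho$. Then $u_1(k_1-1)=0$, and $\lambda=0$.

\textbf{Case $r_d=h$ and $\rho=1$.} Here $k=\sigma-2$, and \eqref{ann} gives $u_d(y)=\lambda(y+2)$ on $[0,k]$. Suppose that every $T\in E_{\Lambda_h}$ admits a nonzero solution. For $T$ near the tensor just considered, such a solution has $u_d$ nowhere zero on $[0,k]$, by continuity.

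For a fixed such $u$, the equations \eqref{ann} are independent linear conditions on $T$. Indeed, the equation indexed by $y$ involves $T(y+\eps_d)$, and otherwise only coefficients with smaller last index. There are $|\Lambda_k|=N-d$ equations, and $u$ has $R-1$ parameters up to scale. As these $T$ fill an open set, $N-d\le R-1$, that is,
\[
N-2\sigma\le d-2 .
\]
For $d=3$ the left side is $(r_1-1)(r_2-1)$. For $d\ge4$ it equals $2^{d-1}-2(d-1)$ when $r_1=\dots=r_{d-1}=1$, and grows by at least $2$ whenever one of these $r_i$ grows by $1$. So the inequality holds only in formats listed in \eqref{exc}, a contradiction.
\end{proof}

\subsection{Formats with $r_d\ge\sigma$}
The \emph{gaps} of a finite subset of $\Z$ are the differences of its consecutive elements.

\begin{proposition}\label{prop:above}
If $r_d\ge\sigma$, condition \eqref{range} holds and the format is not in \eqref{exc}, then there is a concise nondefective tight support with $N$ entries.
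\end{proposition}
\begin{proof}
Put $r=r_{d-1}$ and $I_{d-1}=[0,r]$. For $j=d-2,\dots,1$, suppose that $I_{j+1}+\dots+I_{d-1}=[0,\ell_{j+1}]$. Choose a set $I_j$ of $n_j$ integers with minimum $0$ and all gaps at most $\ell_{j+1}$. Require also that some gap of $I_{d-2}$ is $1$.

Then $\ell_{d-2}$ can be any integer from $r+r_{d-2}$ to $1+r_{d-2}r$. For $j<d-2$, the number $\ell_j$ can be any integer from $\ell_{j+1}+r_j$ to $n_j\ell_{j+1}$, and these ranges leave no holes as $\ell_{j+1}$ varies. By \eqref{range} we can arrange $\ell_1=r_d$. Let $I_d=[-r_d,0]$ and $S=\{x:\sum x_i=0\}$. This support is concise and tight, and has $N$ entries.

The family of these supports is stable under reflection, so it suffices to treat $\rho>0$. Let $T\in E_S$ be general, and index its coefficients by $x\in I_1\times\dots\times I_{d-1}$. Put $z(s)=-u_d(-s-\rho)$, or $0$ where this is undefined. Then \eqref{ann} becomes
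\begin{equation}\label{der}
z(x_1+\dots+x_{d-1})\,T(x)=\sum_{i<d}u_i(x_i)\,T(x+\rho\eps_i).
\end{equation}
Note that $u_i(\max I_i)=0$ for all $i$.

We first show that $u_{d-1}=0$. Fix $x_j=\max I_j$ for $j\le d-3$, omit these indices, and shift the argument of $z$ accordingly. With $a=u_{d-2}$ and $b=u_{d-1}$ we have
\[
z(x+y)T(x,y)=a(x)T(x+\rho,y)+b(y)T(x,y+\rho).
\]
If two of $z(x+y)$, $a(x)$, $b(y)$ vanish, so does the third. Let $t$ be maximal with $t-1,t\in I_{d-2}$.

\textbf{Case $\rho\ge2$.} By the choice of $t$, one of $a(t-1),a(t)$ is zero. Since $b(r)=b(r-1)=0$, the equations at $(t-1,r)$ and $(t,r-1)$ show that both are zero. The equations at $(t-1,y)$ and $(t,y-1)$ now show that $b(y)=0$ implies $b(y-1)=0$. So $b=0$.

\textbf{Case $\rho=1$.} Rescale the bases of the last two factors so that $T(t-1,y)=T(t,y)=1$ for all $y$. This is possible because these entries form a path on $I_{d-1}\cup I_d$. The other coefficients remain general. We have $a(t)=0$. With $\xi=a(t-1)$, the equations for $x=t-1,t$ give
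\[
b(y)=(r-y)\xi,\qquad z(t-1+y)=(r+1-y)\xi,
\]
the second for $0\le y\le r+1$. At least one of the following applies, and each gives $\xi=0$.
\begin{itemize}
\item $t$ has a successor $t+g$ in $I_{d-2}$. Then $a(t+g)=0$, and the equation at $(t+g,r-g)$ gives $g\xi=0$.
\item $t-1$ has a predecessor $x=t-1-g$. If $g\ge2$, then $a(x)=0$, and the equation at $(x,r)$ gives $(g+1)\xi=0$. If $g=1$, note that $r\ge r_{d-2}\geq 2$. The equations at $(x,r)$ and $(x,r-1)$ are $2\xi T(x,r)=a(x)$ and $3\xi T(x,r-1)=a(x)+\xi T(x,r)$. They force $\xi=0$, since $T(x,r-1)\ne T(x,r)$.
\item $I_{d-2}=\{0,1\}$. Then $d\ge4$ by \eqref{exc}, and $I_{d-3}=\{0,g\}$ with $g\le r+1$. Write $T'(x,y)$ for the coefficients with $x_{d-3}=0$ instead of $g$, and put $\eta=u_{d-3}(0)$. Equation \eqref{der} at $(0,1,r)$ is $g\xi T'(1,r)=\eta$. If $g\ge2$, then $\eta=0$, so $\xi=0$. If $g=1$, the equation at $(0,0,r)$ is $2\xi T'(0,r)=\eta+\xi T'(1,r)$, and $\xi=0$ since $T'(0,r)\ne T'(1,r)$.
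\end{itemize}

Now suppose that $u_{j+1},\dots,u_{d-1}$ vanish, and fix $x_i=\max I_i$ for $i<j$. If $x<x'$ are consecutive in $I_j$, the intervals $x+[0,\ell_{j+1}]$ and $x'+[0,\ell_{j+1}]$ meet. By \eqref{der}, $u_j(x)=0$ if and only if $u_j(x')=0$. Hence $u_j=0$. By descending induction $u_1,\dots,u_{d-1}$ vanish, and then so do $z$ and $u_d$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:dim}}
A free support has at most $N$ entries. An antichain in a product of chains is no larger than a middle layer \cite{BTK}, so an oblique support has at most $W\le N$ entries. Lemma \ref{lem:exp} gives the upper bounds in (i) and (ii).

For $r_d\ge\sigma$, both are attained by Proposition \ref{prop:above}. For $r_d<\sigma$, Proposition \ref{prop:below} gives (i). The support $\{y:\sum y_i\equiv h \bmod n_d\}$ is free, has $N$ entries and contains the middle layer $\Lambda_h$. This gives (ii).

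Griggs \cite{Gri} proved that for $r_d\le\sigma$ every antichain with $W$ elements is a layer. It must be a middle layer. Indeed, the layer sizes are symmetric and unimodal, and for $h=\lfloor R/2\rfloor$ the difference $|\Lambda_h|-|\Lambda_{h-1}|$ is the multiplicity of the $SL_2$-module $S^{R-2h}\C^2$ in $\bigotimes S^{r_i}\C^2$. This is positive for $r_d\le\sigma$ by the Clebsch--Gordan rule. So there is a single isotopy class of oblique supports with $W$ entries, and (iii) follows from Lemma \ref{lem:exp}.

In the formats \eqref{exc}, $\Lambda_{r_d}$ is a middle layer. For $\rho=1$ the system \eqref{ann} has respectively $2n-3$, $2n-1$, $6$, $4$ equations in $2n-1$, $2n$, $7$, $5$ unknowns. So this layer is defective, which proves the last assertion. \qed

\begin{remark}\label{rmk:range}
Consider a format $a\times b\times c$ with $ab-b/2<c\le ab$, and a concise free support with $ab$ entries. At most $2(ab-c)<b$ entries have a third vertex of degree greater than one. So some $y\in I_2$ lies on no such entry. For $y'\neq y$, the action of the matrix unit $e_{y'}\mapsto e_y$ can then be canceled by an element of $\fn$ acting on the third factor. The support is defective, and $\dim\Free<\delta+N$.
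\end{remark}

\section{Rigidity of free supports}\label{sec:rigid}

In this section the order and the format are arbitrary.

\subsection{Critical tensors}
Let $H\subset G$ be the diagonal torus and let $K=\prod U(n_i)$. An element of $G$ is \emph{monomial} if it is a tuple of permutation matrices times an element of $H$. For $v\in V$ let $\mu_i(v)=v_iv_i^*$, where $v_i$ is the flattening of $v$ with rows indexed by $I_i$. Then $\mu_i(kv)=k_i\mu_i(v)k_i^{-1}$ for $k\in K$. If $v$ has free support, then $\mu_i(v)$ is diagonal, with entries $\sum_{s\ni x}|v_s|^2$ for $x\in I_i$; this observation goes back to \cite{Sja,Fra}.

A tensor is \emph{critical} if all its $\mu_i$ are scalar matrices. We use the Kempf--Ness theorem \cite{KN} in the following form: two critical tensors on which all $\prod SL_{n_i}$-invariant polynomials agree lie in the same $K$-orbit.

For a nonempty free support $S$, put
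\[
\cL_S=\Big\{p\in\R^S:\ x\mapsto\sum_{s\ni x}p_s\text{ is constant on each }I_i\Big\}.
\]
Call $S$ \emph{balanced} if $\cL_S$ contains a strictly positive vector. The set $M_S$ of critical tensors with support exactly $S$ is then a manifold. It is the product of the open cone $\cL_S\cap\R_{>0}^S$, which records $(|T_s|^2)_s$, with a torus of phases.

\begin{definition}
A critical tensor $T$ with free support is \emph{rigid} if every $k\in K$ for which $kT$ has free support is monomial. A support is \emph{rigid} if it is the support of a rigid tensor.
\end{definition}

\begin{lemma}\label{lem:inj}
If $T$ is rigid, then $Y\mapsto YT$ is injective on $\fn$.
\end{lemma}
\begin{proof}
Let $YT=0$. Since $T$ is critical and commutators are traceless, $\langle[Y,Y^*]T,T\rangle=0$, so $Y^*T=0$. The one-parameter subgroups of $K$ generated by $Y-Y^*$ and $\sqrt{-1}(Y+Y^*)$ fix $T$. They are therefore monomial, hence diagonal. So $Y=0$.
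\end{proof}

The idea of using the moment map to reduce freeness to unitary changes of basis is taken from \cite{BCL}. We need a version for limits of free tensors.

\begin{lemma}\label{lem:limit}
Let $S'$ be free, and let $T_\nu\in G\cdot E_{S'}$ converge to a critical tensor $T$.
\begin{enumerate}[(i)]
\item There is $k\in K$ with $kT\in E_{S'}$.
\item If $T$ is rigid, there is an isotope $S''$ of $S'$ such that, along a subsequence, $T_\nu=\exp(Y_\nu)T'_\nu$ with $T_\nu'\in E_{S''}$, $Y_\nu\in\fn$ and $Y_\nu\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Mostow's decomposition \cite{Mos}, every $g\in G$ equals $k\exp(X)h$ with $k\in K$, $h\in H$ and $X\in\fn$ Hermitian. (In each factor, choose a positive diagonal $h$ minimizing the Frobenius norm of $2X=\log(h^{-1}g^*gh^{-1})$. Stationarity says that $X$ has zero diagonal.) So write
\[
T_\nu=k_\nu\exp(X_\nu)U_\nu,\qquad U_\nu\in E_{S'}.
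\]
For $U\in E_{S'}$ and Hermitian $X\in\fn$, the function $t\mapsto\|\exp(tX)U\|^2$ is convex. Its derivative at $0$ vanishes by \eqref{orth}, and its second derivative there is $4\|XU\|^2$. So it is nondecreasing for $t\ge0$, and strictly increasing if $XU\ne0$. In particular $\|U_\nu\|\le\|T_\nu\|$, and we may assume that $U_\nu\to U$ and $k_\nu\to k$.

Let $U_0\in E_{S'}$ have minimal norm in the closure of the orbit of $U$ under $H\cap\prod SL_{n_i}$. Minimality makes the diagonal of each $\mu_i(U_0)$ constant, so $U_0$ is critical. Since the $X_\nu$ are traceless, $U_0$, $U$ and $k^{-1}T$ have the same invariants. Hence $U_0\in K\cdot T$, which proves (i).

Let $T$ be rigid. Then $U_0$ is a monomial translate of $T$. Having a nonzero annihilator in $\fn$ is a closed condition preserved by monomial elements. By Lemma \ref{lem:inj} it fails for $U_0$, so it fails for $U$. Suppose that $\|X_\nu\|\ge\epsilon>0$ along a subsequence, and that $X_\nu/\|X_\nu\|\to X$. Monotonicity gives
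\[
\|\exp(\epsilon X)U\|\le\|T\|=\|U_0\|\le\|U\|,
\]
contradicting $XU\ne0$. So $X_\nu\to0$. Then $T=kU$, so $k$ is monomial and $kE_{S'}=E_{S''}$ for an isotope $S''$. By the inverse function theorem, $k_\nu\exp(X_\nu)k^{-1}=\exp(Y_\nu)h_\nu$ with $h_\nu\in H$ and $Y_\nu\to0$ in $\fn$. Take $T_\nu'=h_\nu kU_\nu$.
\end{proof}

\begin{proposition}\label{prop:core}
Let $S$ be a free support which contains a rigid support. Then $S$ is nondefective. If $S'$ is free and $X_S\subseteq X_{S'}$, then $S$ is contained in an isotope of $S'$.
\end{proposition}
\begin{proof}
Let $T\in E_S$ be rigid. The first claim is Lemma \ref{lem:inj}. Suppose the second fails, and choose tensors $A_\nu\to T$ with support exactly $S$. The distance $\eta_\nu$ from $A_\nu$ to the union of the $E_{S''}$, over all isotopes $S''$ of $S'$, is positive. Choose $T_\nu\in G\cdot E_{S'}$ with $\|T_\nu-A_\nu\|\le\eta_\nu/\nu$, and apply Lemma \ref{lem:limit}(ii). Then
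\[
\eta_\nu\le\|A_\nu-T_\nu'\|\le\eta_\nu/\nu+O(\|Y_\nu\|).
\]
So $Y_\nu\ne0$ for large $\nu$, and $\|T_\nu-A_\nu\|=o(\|Y_\nu\|)$. Along a subsequence $Y_\nu/\|Y_\nu\|\to Y\ne0$, and
\[
YT=\lim\,(A_\nu-T_\nu')/\|Y_\nu\|\in E_S+E_{S''}.
\]
But $T=\lim T'_\nu$ lies in both $E_S$ and $E_{S''}$, so $YT$ is orthogonal to both by \eqref{orth}. Hence $YT=0$, contradicting Lemma \ref{lem:inj}.
\end{proof}

\subsection{A combinatorial criterion}
We now show that a second free basis for an open set of critical tensors forces a strong structure on the support. We use two standard facts \cite[Ch.~6, 7]{vdD}: a semialgebraic family of nonempty sets has a semialgebraic choice function, and a semialgebraic map is $C^1$ on a dense open set.

\begin{proposition}\label{prop:blocks}
Let $S$ be free and balanced. Let $k:M_S\to K$ be a semialgebraic map such that $k(T)T$ always has free support. Then there are a nonempty open set $\Omega\subseteq M_S$, partitions of the $I_i$ into \emph{blocks}, and a partition of $S$ into \emph{cells}, such that:
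\begin{enumerate}[(a)]
\item for $T\in\Omega$, each $k_i(T)$ is a fixed permutation matrix times a block diagonal matrix;
\item the projection of a cell to each $I_i$ is a block;
\item the coordinates $p_s$, for $s$ in one cell, are positive multiples of one another as functions on $\cL_S$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\mathcal D_i(T)$ be the algebra of diagonal matrices $D$ such that $k_i(T)Dk_i(T)^{-1}$ is diagonal. It is spanned by the projections onto the parts of a partition of $I_i$, and $k_i(T)$ maps the span of each part to a coordinate subspace. Choose $\Omega$ on which $k$ is $C^1$, and on which these partitions, these coordinate subspaces and the support $S'$ of $k(T)T$ are constant. This defines the blocks and gives (a).

Fix $T\in\Omega$, write $k=k(T)$, and let
\[
F=\{v\in E_S: kv\in E_{S'}\}.
\]
We claim that $F$ contains every $v\in E_S$ orthogonal to $\fh T$. Such a $v$ satisfies $\sum_{s\ni x}v_s\overline{T_s}=0$ for all $x$, so it is tangent to $M_S$. By \eqref{orth} it is orthogonal to all of $\fg T$. Differentiating $k(T)T\in E_{S'}$ along $v$ gives $kv+YkT\in E_{S'}$ for some $Y\in\fg$. Dropping the diagonal part, we may assume $Y\in\fn$. Now $YkT$ is orthogonal both to $E_{S'}$ and to $kv$. So it is zero, and the claim follows.

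Put $w_s=|T_s|^2$, and fix a strictly positive $p\in\cL_S$, independent of $T$. For a suitable scalar $c$, all vertex sums of $p-cw$ vanish. By the claim, $v=(p_s/\overline{T_s})_s$ satisfies $v-cT\in F$, so $v\in F$.

Let $Q=B_1\times\dots\times B_d$ be a product of blocks. The coordinate projection $\pi_Q$ preserves $F$, because $k\pi_Qk^{-1}$ is also diagonal. Thus $\pi_Qv$ and $k\pi_Qv$ both have free support, so $\mu_i(\pi_Qv)\in\mathcal D_i(T)$. In other words,
\begin{equation}\label{frac}
\sum_{s\in S\cap Q,\ s\ni x}\frac{p_s^2}{w_s}\qquad\text{is independent of }x\in B_i .
\end{equation}
As $T$ varies in $\Omega$, this holds for $w$ in an open subset of $\cL_S$.

Divide each $S\cap Q$ into cells according to the proportionality class of the linear form $w\mapsto w_s$ on $\cL_S$. Then (c) holds, and the form $\ell_\Gamma(w)=w_s/p_s$ depends only on the cell $\Gamma$ of $s$. The sum in \eqref{frac} equals
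\[
\sum_{\Gamma\subseteq Q}\frac1{\ell_\Gamma(w)}\sum_{s\in\Gamma,\ s\ni x}p_s .
\]
Reciprocals of pairwise nonproportional linear forms are linearly independent. So each inner sum is independent of $x\in B_i$. It is positive for some $x$, hence for all, which is (b).
\end{proof}

\begin{theorem}\label{thm:rigid}
Let $S$ be free and balanced, and suppose that each $I_i$ has at most one vertex of degree less than $d$.
\begin{enumerate}[(i)]
\item For any partitions satisfying (b) and (c), the blocks with more than one vertex make up a union of connected components of $S$, in which all degrees are at most $d$.
\item If every connected component with more than one entry has a vertex of degree greater than $d$, then $S$ is rigid.
\end{enumerate}
\end{theorem}
\begin{proof}
Consider the vectors $p\in\R^S$ with sum zero on each cell. By (b), taking vertex sums maps them to functions with sum zero on each block. This map is injective: its kernel lies in $\cL_S$, and so vanishes by (c). Therefore
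\begin{equation}\label{cells}
\sum_{\Gamma}(|\Gamma|-1)\le\sum_B(|B|-1),
\end{equation}
where $\Gamma$ runs over the cells and $B$ over the blocks of all factors.

Write $\Gamma\to B$ if $\Gamma$ projects onto $B$. The number of such cells is at most the smallest degree in $B$. The hypothesis on degrees gives
\begin{equation}\label{charge}
\sum_{\Gamma\to B}(|\Gamma|-1)\ \ge\ \sum_{x\in B}\deg x-\min_{x\in B}\deg x\ \ge\ d(|B|-1).
\end{equation}
Sum \eqref{charge} over the blocks with $|B|>1$. Each cell is counted at most $d$ times, so by \eqref{cells} equality holds throughout. Equality in \eqref{charge} shows that all degrees in these blocks are at most $d$. Moreover, each cell with $|\Gamma|>1$ is counted exactly $d$ times, so none of its blocks is a singleton. An entry meeting a block with $|B|>1$ lies in such a cell. This proves (i).

If $S$ is not rigid, apply Proposition \ref{prop:blocks} to a map $k$ which is never monomial. By (a), some block has two vertices. By (i) and the hypothesis of (ii), both have degree one, which is excluded.
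\end{proof}

\begin{remark}
In $(\C^n)^{\ot d}$, a free support with $n^{d-1}$ entries is a Latin hypercube, and all its degrees are $n^{d-2}$. If $n^{d-2}>d$, it is rigid. So in this case the components of $\Free$ of maximal dimension correspond bijectively to the isotopy classes of Latin hypercubes.
\end{remark}

\section{The components of the variety of free tensors}\label{sec:free}

Let $S\subseteq A\times B\times C$ be a maximal partial Latin square of order $m$. Two vertices in different factors are \emph{adjacent} if they lie on a common entry. Maximality means that every triple in $A\times B\times C$ contains an adjacent pair.

For $i\in A$, let $B(i)$ and $C(i)$ be the sets of vertices of $B$ and $C$ that are \emph{not} adjacent to $i$, and similarly for the other factors. Both sets have $m-\deg i$ elements, and all pairs in $B(i)\times C(i)$ are adjacent. In particular $\deg i>0$, since $m-1$ vertices of $A$ cannot cover $m^2$ pairs.

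\subsection{Maximal partial Latin squares}
The next two lemmas check the hypotheses of Theorem \ref{thm:rigid}.

\begin{lemma}\label{lem:degrees}
Let $m\ge5$. If $S$ is disconnected, it is a direct sum of two Latin squares. If $S$ is connected and not isotopic to $\cK$, then each factor has at most one vertex of degree at most $2$, and some vertex has degree at least $4$.
\end{lemma}
\begin{proof}
Suppose $S$ splits into two parts. A pair in one part, completed by a vertex of the other part, gives a triple in which only that pair can be adjacent. So both parts are Latin squares. From now on let $S$ be connected.

Suppose $\deg i=1$. The pairs in $B(i)\times C(i)$ are covered by the other $m-1$ vertices of $A$, so they give a Latin subsquare of order $m-1$. It is complementary to the entry through $i$. Two complementary Latin subsquares leave no room for another entry, because every triple has two vertices in one of them. So $S$ is disconnected, a contradiction.

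Suppose distinct $i,i'\in A$ have degree $2$. As $m\ge5$, some $j\in B$ is adjacent to neither. Then $|C(j)|=|A(j)|\ge2$, and all of $C(j)$ is adjacent to both $i$ and $i'$. So $i,i'$ have the same neighbors in $C$, and likewise in $B$. They span a Latin subsquare of order $2$, and $B(i)\times C(i)$ gives a complementary one. This is again a contradiction.

It remains to show that $S$ is isotopic to $\cK$ if all degrees are at most $3$. For $j\in B(i)$, the sets $C(i)$ and $C(j)$ are disjoint, and $|C(j)|\ge2$. If $\deg i=2$, the two neighbors of $i$ in $C$ are therefore nonadjacent to all of $B(i)$. Both then have degree at most $2$, which we have excluded. So all degrees are $3$, and disjointness gives $m\le6$.

Let $m=6$. Nonadjacent vertices have complementary neighborhoods in the third factor. Fix $i\in A$ and a neighbor $k\in C$ of $i$. Each $j\in B(i)$ has neighborhood $C(i)$ in $C$. So it is not adjacent to $k$, and has neighborhood $A(k)$ in $A$. The nine entries through $B(i)$ thus form a connected component on $A(k)\times B(i)\times C(i)$, a contradiction.

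Let $m=5$. The five pairs $B(i)$, $i\in A$, are the edges of a $2$-regular multigraph on $B$. If $B(i)=\{j,j'\}$, the pairs $C(j)$ and $C(j')$ lie in the $3$-set $C\setminus C(i)$. So they meet, and $\{j,j'\}=B(k)$ for some $k\in C$. By symmetry, $A$ and $C$ define the same multigraph on $B$, and similarly for the other factors.

Suppose $\{j,j'\}=B(i)=B(i')=B(k)=B(k')$ is a double edge. Then $\{i,i'\}$ and $\{k,k'\}$ are the unique double edges on $A$ and $C$. The two vertices of $C$ that define the edge $\{i,i'\}$ themselves form a double edge, so they are $k,k'$. Now $i,j,k$ are pairwise nonadjacent, which is impossible.

So the multigraph on $B$ is a pentagon. Label $B$ by $\Z/5$ so that its edges are $\{x\pm2\}$, and give the label $x$ to the vertices of $A$ and $C$ that define this edge. If $i\in A$ has label $x$, then $C(i)$ avoids the labels $x,x\pm4$, so $C(i)=\{x\pm2\}$. Thus two vertices are adjacent exactly when their labels differ by $0$ or $\pm1$, and every entry has its labels in some $\{x,x+1\}$.

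The six adjacent pairs with distinct labels $x,x+1$ form a hexagon. The entries covering it are either the three permutations of $(x,x,x+1)$ or those of $(x,x+1,x+1)$. The second choice at $x$ is incompatible with the first choice at $x+1$. So the same choice is made for all $x$. Up to $x\mapsto-x$, this gives $\cK$.
\end{proof}

\begin{lemma}\label{lem:balanced}
If $S$ is not balanced, then $3$ divides $m$, and $S$ contains a support in which all $3m$ vertices have degree $2m/3$.
\end{lemma}
\begin{proof}
By Stiemke's theorem of the alternative, $\cL_S^\perp$ contains a nonzero nonnegative vector. So there is a real function $f$ on the vertices, with sum zero on each factor, whose sum $f(s)$ over each entry $s$ is nonnegative and not always zero. Add constants so that $f$ has minimum $0$ on each factor. Then for some $t$,
\[
f(A)+f(B)+f(C)=mt,\qquad f(s)\ge t\quad(s\in S).
\]
Call $s$ \emph{sharp} if $f(s)=t$. Some entry is not sharp. Split $A=A_0\sqcup A_1$ according as $f$ is zero or positive, and likewise $B$ and $C$. This gives each entry a type in $\{0,1\}^3$.

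Let $i\in A_0$ and $u=m-\deg i$. If $u=0$, summing over the entries through $i$ shows that they are sharp and that $A_1$ is empty. If $u>0$, consider the $u^2$ entries covering $B(i)\times C(i)$, and let $n_a\le u$ be the number of them through $a\in A$. Add the inequalities for the entries through $i$ to $1/u$ times those for these $u^2$ entries. The result is
\[
mt\le f(B)+f(C)+\sum_a\frac{n_a}{u}f(a)\le mt .
\]
So all these entries are sharp, and $n_a=u$ for all $a\in A_1$. That is,
\begin{equation}\label{match}
\text{every $a\in A_1$ matches $B(i)$ perfectly with $C(i)$ by sharp entries.}
\end{equation}

The same holds for the other factors. Hence a nonsharp entry has type $111$. In particular $A_1,B_1,C_1$ are nonempty, $t>0$, and the case $u=0$ does not occur. Summing over the matching in \eqref{match} shows that $f$ has a constant value $\alpha$ on $A_1$. Likewise it has values $\beta$ on $B_1$ and $\gamma$ on $C_1$.

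A triple in $A_0\times B_0\times C_0$ contains an adjacent pair, which lies on a sharp entry. After permuting the factors, this gives $\alpha=t$. By \eqref{match}, $B(i)\subseteq B_0$ and $C(i)\subseteq C_0$. So every $i\in A_0$ is adjacent to all of $B_1$ and $C_1$.

Suppose $\beta+\gamma=t$. All entries through $A_0$ then have type $011$, so $\deg i=|B_1|=|C_1|$ for $i\in A_0$. The total of $f$ gives $|A_1|+|B_1|=m$, so $|A_0|=|B_1|$. These entries thus cover $B_1\times C_1$, leaving no room for type $111$, a contradiction.

So type $011$ does not occur. Types $010$ and $001$ must occur, and $\alpha=\beta=\gamma=t$. The situation is now symmetric in the factors. Let $p,q,r$ be the sizes of $A_1,B_1,C_1$, so that $p+q+r=m$. A vertex of $A_0$ has degree $q+r$, hence $p$ non-neighbors in $B$, all in $B_0$. Counting the nonadjacent pairs in $A_0\times B_0$ gives $(q+r)p=(p+r)q$. So $p=q$, and by symmetry $p=q=r=m/3$.

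Each vertex of $A_0$ lies on $2m/3$ sharp entries. Each vertex of $A_1$ lies on exactly one sharp entry for each vertex of $B_0$, again $2m/3$ in total. So the sharp entries form the required support.
\end{proof}

\subsection{Proof of Theorem \ref{thm:free}}
We show first that every non-exceptional maximal $S$ has the following property:
\begin{equation}\tag{$*$}\label{star}
\text{$S$ is nondefective, and $X_S\subseteq X_{S'}$ with $S'$ free implies that $S'$ is isotopic to $S$.}
\end{equation}
By Proposition \ref{prop:core} and maximality, \eqref{star} holds whenever $S$ contains a rigid support.

\textbf{Connected squares.} If $S$ is balanced, it is rigid by Lemma \ref{lem:degrees} and Theorem \ref{thm:rigid}. Otherwise $m\ge6$, and Lemma \ref{lem:balanced} gives a regular support of degree at least $4$ inside $S$. That support is balanced, with constant weights, and so rigid.

\textbf{Direct sums.} A direct sum of two Latin squares is balanced. If neither summand has order $2$ or $3$, it is rigid by Theorem \ref{thm:rigid}.

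Suppose one summand has order $3$ and the other has order at least $3$. All Latin squares of order $3$ are isotopic to the cyclic one, which is nondefective by the proof of Theorem \ref{thm:dim}. Larger Latin squares are rigid, hence nondefective. The annihilator of a direct sum of concise tensors is block diagonal \cite[Thm.~4.1(i)]{CGLVW}. So $S$ is nondefective.

Let $X_S\subseteq X_{S'}$. By Lemma \ref{lem:limit}(i), we may apply Proposition \ref{prop:blocks} to a map $k$ with $k(T)T\in E_{S'}$. Replacing $S'$ by an isotope, assume that $k(T)$ is block diagonal on $\Omega$. A Latin square of order $3$ is a union of three disjoint transversals, and differences of their indicator vectors lie in $\cL_S$. By (c), no cell meets both summands. By (b), neither does any block. On a summand of order at least $4$, the blocks are singletons by Theorem \ref{thm:rigid}(i), so $S'$ contains this summand.

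For a summand $L$ of order $3$, let $L'$ be the part of $S'$ on the vertices of $L$. In $\C^3\ot\C^3\ot\C^3$, the variety $X_{L'}$ contains a nonempty open subset of $M_L$. The $H$-translates of this subset are Zariski dense in $E_L$, since the tangent space of $M_L$ at $T$ contains the orthogonal complement of $\fh T$ in $E_L$. So $X_L\subseteq X_{L'}$, and Lemma \ref{lem:exp} gives $|L'|=9$. Thus $L'$ is isotopic to $L$. Altogether $S'$ contains an isotope of $S$, and \eqref{star} follows.

By \eqref{star} and Lemma \ref{lem:exp}, the non-exceptional isotopy classes give distinct components of the stated dimensions. It remains to place each exceptional $X_S$ inside one of them.

\textbf{Exceptional squares.} Let $S$ be the sum of a Latin square on $\{1,2\}^3$ and a Latin square $L$ on $\{3,\dots,m\}^3$. Tensors of rank two are dense in $\C^2\ot\C^2\ot\C^2$. So $X_S\subseteq X_{S'}$ for any maximal $S'$ containing the free support $L\cup\{(1,1,1),(2,2,2),(1,2,3)\}$. Such an $S'$ is connected and has a vertex of degree at least $m-1\ge4$, so it is not exceptional.

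Finally let $S=\cK$, and let $E^0\subset E_\cK$ be the subspace fixed by simultaneous translation by $\Z/5$. Consider the differential of $H\times E^0\to E_\cK$ at the identity and the tensor with all coefficients $1$. Its image contains $E^0$. On the isotypic part of a fifth root of unity $\zeta\ne1$, it has matrix
\[
\begin{pmatrix}\zeta&1&1\\1&\zeta&1\\1&1&\zeta\end{pmatrix},\qquad\text{with determinant }(\zeta-1)^2(\zeta+2)\ne0 .
\]
So $H\cdot E^0$ is dense in $E_\cK$. In the Fourier bases, $E^0$ is supported on the Latin square $S'=\{i+j+k\equiv0\bmod5\}$. Hence $X_\cK\subseteq X_{S'}$. \qed

\section{The number of components}\label{sec:count}

\subsection{Components of the tight variety}
A maximal tight support need not be balanced, so we use the annihilator instead of the moment map.

\begin{proposition}\label{prop:tight}
Let $d=3$, and let $S$ be a maximal tight support with all degrees at least $3$. Then $X_S$ is a component of $\Tight$ of dimension $\delta+|S|$. Nonisotopic supports of this kind give distinct components.
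\end{proposition}
\begin{proof}
Label the vertices by the $\tau_i$. Let $Y\in\fn$ be nonzero and homogeneous of degree $\rho$, as in \eqref{ann}. Let $z_i$ be the number of nonzero entries of $Y_i$, and suppose $z_1$ is the largest. At least $3z_1$ entries $s\in S$ have $Y_1e_{s_1}\ne0$, and $Y$ is injective on their span. Indeed, given $v\neq0$ in this span, choose $s$ in its support with $\rho s_1$ minimal. The coefficient of $Yv$ at $s-\rho\eps_1$ is a nonzero multiple of $v_s$.

So $Y$ imposes at least $z_1+z_2+z_3$ conditions on $E_S$. The elements with the same pattern of nonzero entries as $Y$ have $z_1+z_2+z_3-1$ parameters up to scale, and there are finitely many patterns. Thus a general $T\in E_S$ has zero annihilator in $\fn$, and $\dim X_S=\delta+|S|$. By \eqref{orth}, the whole annihilator of $T$ lies in $\fh$.

Suppose $X_S\subseteq X_{S'}$, where $S'$ is maximal tight with labels $\tau'$, regarded as an element of $\fh$. Write $T=\lim g_\nu T_\nu$ with $T_\nu\in E_{S'}$. Normalize $g_\nu\tau'g_\nu^{-1}$ to have norm one, and pass to a limit $D\ne0$. Then $DT=0$, so $D$ is diagonal. In each factor $D$ has the eigenvalues of $c\tau'$, for one constant $c$, and $c\ne0$ because $D\neq0$. So $D/c$ is obtained from $\tau'$ by permuting vertices. By maximality, $S'$ is the full zero set of $\sum\tau'_i$. Hence $S$ lies in an isotope of $S'$, and equals it.
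\end{proof}

\subsection{Proof of Theorem \ref{thm:count}}

\textbf{Tight case.} This count is analogous to the enumeration of Freiman isomorphism classes by Konyagin and Lev \cite{KL}.

Let $S$ be a concise maximal tight support. By maximality it contains every triple whose incidence vector in $\R^{3m}$ lies in the span of those of $S$. So $S$ is determined by a subset $S_1$ giving a basis of this span. If $S_1$ has $e$ entries and $c$ connected components, then $e\le3m-2c$.

The vertex-entry incidence graph of $S_1$ has $3m+e$ nodes and $3e$ edges. A spanning forest omits $2e-3m+c\le3m$ edges. Up to isomorphism there are $2^{O(m)}$ forests on at most $6m$ nodes, colored by the three factors and the entries. Each omitted edge is a missing coordinate of an entry, with at most $m$ choices. So $\nu(\Tight_m)\le2^{O(m)}m^{3m}$.

For the lower bound, let $s=\lfloor m/\log m\rfloor$ and $P=[-s,s]\cup s\cdot[-s,s]$. Choose any $m$-subsets $A,B,C$ of $[-s^2,s^2]$ containing $P$, and put
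\[
S=\{(a,b,c)\in A\times B\times C:a+b+c=0\}.
\]
Vertices in $P$ have degree greater than $s$. For $a\in A\setminus P$, write $-a=xs+y$ with $0<y<s$. Then $a$ lies on $(a,xs,y)$, $(a,y,xs)$ and $(a,xs+s,y-s)$. So all degrees are at least $3$.

Any three functions whose sum vanishes on $S$ are affine with a common slope. This holds on $[-s,s]$ and on $s\cdot[-s,s]$ by Lemma \ref{lem:affine}, hence on $P$, and the entries just listed determine the other values. It follows that $S$ is maximal tight. It also follows that an isotopy between two supports of this form is affine with a common slope. As it preserves $\{\pm s^2\}$, it is $\pm\mathrm{id}$. By Proposition \ref{prop:tight},
\[
\nu(\Tight_m)\ge\frac12\binom{2s^2+1-|P|}{m-|P|}^3=m^{(3-o(1))m}.
\]

\textbf{Oblique case.} An antichain in $[1,m]^3$ is determined by $m$ antichains in $[1,m]^2$, with $\binom{2m}m\le4^m$ choices for each. This gives the upper bound.

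For the lower bound, first let $m=2l+1\ge7$ and $\Xi_l=\{y\in[-l,l]^3:\sum y_i=0\}$. Give $y$ the weight $\max_i|y_i|$. A vertex with label $\pm t$ lies on $t+1$ entries of weight $t$, and on two entries of each weight $t+1,\dots,l$. So all vertex sums equal $l(l+1)$.

Keep four entries of positive weight at each vertex, with their weights. By Carath\'eodory's theorem for cones, the other entries can be replaced by at most $3m$ of them, with positive weights and the same vertex sums. We obtain a balanced support $S_0\subseteq\Xi_l$ with at most $15m$ entries and all degrees at least $4$. It is rigid by Theorem \ref{thm:rigid}.

Consider the points $p\in[-l,l-1]^3$ with $\sum p_i=-1$ and $p_1\equiv p_2\bmod3$. The elements of $\Xi_l$ comparable to $p$ are $p+\eps_1,p+\eps_2,p+\eps_3$, and these triples are disjoint for distinct $p$. Let $\Pi$ be the set of those $p$ whose triple avoids $S_0$, so that $|\Pi|=(1/4-o(1))m^2$. For each $J\subseteq\Pi$, the set
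\[
S_J=S_0\cup J\cup\{p+\eps_1:p\in\Pi\setminus J\}
\]
is an antichain. No free support contains two different $S_J$.

Each $X_{S_J}$ lies in a component $X_{S'}$ of $\Oblique_m$. By Proposition \ref{prop:core}, $S_J$ lies in one of the at most $(m!)^3$ isotopes of $S'$. Hence $\nu(\Oblique_m)\ge2^{|\Pi|}/(m!)^3$, as required.

For even $m$, carry out the construction in order $m-7$ and add $\Xi_3\setminus\{0\}$ as a direct summand. The enlarged $S_0$ is still balanced with all degrees at least $4$. The enlarged $S_J$ are oblique: put the new vertices last in the first factor and first in the second. The same count applies.

\textbf{Free case.} There are at most $(m+1)^{m^2}$ partial Latin squares of order $m$. There are at least $(m!)^{2m}/m^{m^2}$ Latin squares \cite[Thm.~17.2]{vLW}, and an isotopy class has at most $(m!)^3$ members. Theorem \ref{thm:free} now gives (iii). \qed

\end{document}
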